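\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{The True Spectrum of Quantum Fourier Models---An Exact Method, a Growth Law and Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we determine which frequencies a Quantum Fourier Model actually contains.
The exact method of the \textsc{QML-Essentials} framework is exponential in the number of gates, and its Fast Fourier Transform cannot certify that a coefficient vanishes.
We give a randomised exact method that matches the cost of the latter, and show that its factor $2^n$ for $n$ qubits is optimal under the Strong Exponential Time Hypothesis.
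For blocks made of general single-qubit rotations and an arbitrary entangler, we prove that the spectrum has no gaps.
If a fixed entangler connects the register, the largest frequency after $L$ layers lies between $\kappa(L-2n^2)$ and $\kappa L$, where a parity rule decides between $\kappa=n$ and $\kappa=n-1$.
Finally, we derive the spectrum of all fifteen Ans\"atze of the framework in closed form, for every even $n\ge4$ and every depth, when the first qubit is measured.
\end{abstract}

\section{Introduction}

A variational circuit that encodes its input repeatedly computes a finite Fourier series~\cite{perez,schuld} and is called a Quantum Fourier Model (QFM).
The encoding gates bound its frequencies, but the Ansatz can force some coefficients to vanish for all parameter values~\cite{wiedmann}.
The remaining frequencies form the \emph{true spectrum}, which limits what any training run can achieve.

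The \textsc{QML-Essentials} framework of Strobl \emph{et al.}~\cite{strobl} offers two routes to the spectrum.
The Fast Fourier Transform (FFT) is quick, but cannot tell a small coefficient from an absent one.
The Fourier tree is exact, but has at least $2^L$ leaves already for $L$ layers of $R_X$ and $R_Z$ gates on one qubit.
We remove this trade-off with
(1) an exact method at the cost of the FFT and a matching lower bound (Theorems~\ref{th:alg} and~\ref{th:seth}),
(2) the shape and growth rate of the spectrum for arbitrary entanglers (Theorems~\ref{th:gap} and~\ref{th:growth}), and
(3) closed forms that need no simulation at all (Theorem~\ref{th:table}).

We review earlier work in Section~\ref{sec:rel} and prove our results in Section~\ref{sec:main}.
Section~\ref{sec:ex} gives examples, and Section~\ref{sec:out} concludes.

\section{Related Work}\label{sec:rel}

The Fourier tree is due to Wiedmann \emph{et al.}~\cite{wiedmann} and rests on the Pauli-path expansion of Nemkov \emph{et al.}~\cite{nemkov}.
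The successor of the framework~\cite{franz} adds pulse-level models and further metrics, and retains the FFT and the analytical route.
Mhiri \emph{et al.}~\cite{mhiri} study the variance of the coefficients under design assumptions.

The closest work is by Sulimov and Lehmann~\cite{sulimov}.
Their dynamic programme visits up to $4^n$ Pauli strings and returns a superset of the spectrum.
They detect time-reversal and reflection symmetries that remove frequencies, and survey standard Ans\"atze numerically for $4\le n\le6$ and $L\le3$.
They also show that the coefficient of frequency $nL$ is at most $2^{-n}$, so no fixed threshold makes the FFT exact.
In comparison, our method returns the spectrum itself, and our structural results also prove that frequencies are \emph{present}.

Our method uses standard polynomial identity testing~\cite{schwartz}, and our lower bound is in the spirit of those for strong simulation~\cite{huang}.
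Lemma~\ref{le:rank} is a rank bound of quantum Schwartz--Zippel type~\cite{montanaro} and serves only as a tool.
The role of weight parity goes back to Bremner \emph{et al.}~\cite{bremner}, who showed that an entangling Hamiltonian with local control is universal unless all its terms have odd weight.
Their Lie-algebraic setting allows reversed and arbitrarily long evolutions.
A QFM applies one unitary, forwards only, and we need a polynomial bound on the number of applications.
This is obtained from a rigidity statement, Lemma~\ref{le:rigid}.

\section{Spectrum Calculation}\label{sec:main}

\subsection{Quantum Fourier Models}

For a circuit $U_\theta(x)$ on the qubits $[n]=\{1,\dots,n\}$ and an observable $O$, let
\begin{equation}
f_\theta(x)=\langle0|U_\theta^\dagger(x)\,O\,U_\theta(x)|0\rangle=\sum_\omega c_\omega(\theta)e^{i\omega\cdot x}.
\end{equation}
The true spectrum is $\Omega=\{\omega:c_\omega\not\equiv0\}$.
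Except in Theorem~\ref{th:alg}, we use the default model of the framework,
\begin{equation}\label{eq:model}
U_\theta(x)=W^{(L+1)}S(x)\,W^{(L)}\cdots S(x)\,W^{(1)},
\end{equation}
with scalar $x$, $S(x)=R_X(x)^{\otimes n}$ and independent parameters in the blocks $W^{(l)}$.
We call $K=\max\Omega\le nL$ the \emph{bandwidth}.

\subsection{Exact Spectrum at the Cost of the FFT}

\subsubsection{Method}
We replace floating-point numbers by residues modulo a random prime.

\begin{theorem}\label{th:alg}
Let $O$ be a Pauli string.
Let each of $G$ gates be $H$, $T$, CNOT, a Pauli rotation by a feature $x_j$, or a possibly controlled Pauli rotation by a parameter $\theta_k$.
Parameters may be shared.
If $x_j$ enters $d_j$ times, put $J=\prod_j(2d_j+1)$.
A randomised algorithm returns a subset of $\Omega$ that equals $\Omega$ with probability at least $1-\delta$.
It uses $O(JG2^n)$ operations modulo a prime of $O(\log(JG/\delta))$ bits.
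\end{theorem}

\begin{proof}
Put $\zeta=e^{i\pi/4}$, $u_k=e^{i\theta_k/2}$ and $z_j=e^{ix_j}$.
After dropping the global phase of the encoding gates, twice each gate has entries in $\mathbb Z[\zeta][u^{\pm1},z^{\pm1}]$.
So $\Phi=4^Gf$ is a Laurent polynomial over $\mathbb Z[\zeta]$, with exponents of $z_j$ in $[-d_j,d_j]$.
The automorphisms of $\mathbb Q(\zeta)$ map the gates to unitaries.
Hence every conjugate of every coefficient of $\Phi$ has modulus at most $4^G$.
Taking traces, so have its four integer coordinates in the basis $1,\zeta,\zeta^2,\zeta^3$.

Draw a uniform prime $p\in[p_0,2p_0]$, where $p_0$ is a large constant times $(JG/\delta)^2$, and uniform $u_k\in\mathbb F_p^*$.
Evaluate $\Phi$ on the grid $z_j\in\{1,\dots,2d_j+1\}$ by state-vector simulation over $\mathbb F_p[\zeta]/(\zeta^4+1)$.
Adjoint gates are obtained by transposing and inverting $\zeta,u,z$.
Each point costs $O(G2^n)$ operations.
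Interpolate in $z$, at cost $O(JG)$, and return the exponents with non-zero coefficient.

No $\omega\notin\Omega$ is returned.
If $\omega\in\Omega$, some coordinate of $4^Gc_\omega$ is a non-zero integer Laurent polynomial in $u$.
It vanishes identically modulo at most $2G$ primes.
For any other prime it has degree at most $4G$ after clearing denominators, so it vanishes at $u$ with probability at most $4G/(p-1)$~\cite{schwartz}.
There are at least a constant times $p_0/\log p_0$ primes to choose from, and a union bound over at most $J$ frequencies finishes the proof.
\end{proof}

The FFT needs the same $J$ simulations.
For \eqref{eq:model} with $O(n)$ gates per block, the cost is $O(n^2L^22^n)$.

\subsubsection{Optimality}
The randomised Strong Exponential Time Hypothesis (SETH)~\cite{seth} says that for every $\epsilon>0$ there is a $k$ such that $k$-SAT on $v$ variables has no bounded-error algorithm with running time $O(2^{(1-\epsilon)v})$.

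\begin{theorem}\label{th:seth}
Under SETH, no algorithm decides whether $0\in\Omega$ in time $2^{(1-\epsilon)n}\operatorname{poly}(G)$ for any $\epsilon>0$, even for \eqref{eq:model} with Clifford blocks.
\end{theorem}

\begin{proof}
For a $k$-CNF with $m$ clauses, let $g(y)$ be $2^k$ times the number of clauses violated by $y\in\{0,1\}^v$.
This is a sum of $2^km$ signed parities.
On $n=v+1$ qubits, $\mathcal H=g(Z_1,\dots,Z_v)Z_n$ is thus a sum of $2^km$ commuting signed Pauli strings $P$.
Each $e^{-ixP}$ is Clifford-conjugate to $e^{-ixX_1}=S(x)Z'S(x)Z'$, where $Z'=Z_2\cdots Z_n$.
So \eqref{eq:model} realises
\[
\langle+|e^{ix\mathcal H}X_ne^{-ix\mathcal H}|+\rangle=2^{-v}\sum\nolimits_y\cos(2xg(y)),
\]
whose constant term is non-zero exactly if the formula is satisfiable.
\end{proof}

\subsection{Arbitrary Entanglers}

Call a block \emph{rotation-first} if it applies a general trainable rotation to every qubit and then any unitary $V$, which may be fixed or have its own parameters.
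In this subsection all blocks are of this kind, and $O\neq0$ is traceless.

Let $\cM_A$ be the algebra of operators acting only on $A\subseteq[n]$.
Let $\cF_A$ be the span of the Pauli strings with support exactly $A$; it generates $\cM_A$.
A set $A$ \emph{occurs} in an operator that has a component in $\cF_A$, and the \emph{degree} of the operator is the largest such $|A|$.
Conjugation by $R_X(x)$ fixes $X$ and multiplies $\sigma_\pm=Y\pm iZ$ by $e^{\pm ix}$.
Thus $\cF_A$ splits into non-zero spaces $\cF_{A,\nu}$, $|\nu|\le|A|$, on which the encoding acts as $e^{i\nu x}$.

\subsubsection{Absence of gaps}
We follow $O$ backwards in time.
For $0\le t\le L$, put $\pi_t(M)=V^\dagger MV$ with $V$ from block $L+1-t$.
A \emph{walk} is a sequence $(A_t,\nu_t)_{t=1}^L$ with $|\nu_t|\le|A_t|$ such that, for suitable parameters, $A_1$ occurs in $\pi_0(O)$ and $A_{t+1}$ occurs in $\pi_t(\cF_{A_t,\nu_t})$.

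\begin{lemma}\label{le:walk}
$\Omega$ is the set of sums $\sum_t\nu_t$ over all walks.
\end{lemma}

\begin{proof}
Rotation layers preserve each $\cF_A$, so expanding $f_\theta$ gives only terms that belong to walks.
Conversely, $f_\theta$ is linear in the conjugation map of each rotation layer.
Replacing such maps by elements of their linear span therefore gives a linear combination of functions $f_\theta$.
On one qubit, $I$ and the traceless matrices carry inequivalent irreducible representations, so this span is $\bigoplus_A\operatorname{End}(\cF_A)$.
Given a walk, choose rank-one maps that send the arriving component in $\cF_{A_t}$ to an element of $\cF_{A_t,\nu_t}$ that continues the walk.
Let the final map produce a string of $Z$s.
The result is a non-zero multiple of $e^{ix\sum_t\nu_t}$.
\end{proof}

For a column $v=(\alpha,\beta)^{\mathsf T}$, define the row $\tilde v=(-\beta,\alpha)$, and extend this factorwise to product vectors.
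Then $\tilde vv=0$, and the matrices $v\tilde v$ span the traceless $2\times2$ matrices.
For a product vector $v$ on $T$, the contraction $\tilde vMv$ is an operator on $T^c$.
It receives contributions only from strings whose support contains $T$.

\begin{lemma}\label{le:rank}
For every unitary conjugation $\pi$, the operator $M=\pi(\sigma_+^{\otimes A})$ has degree at least $|A|$.
\end{lemma}

\begin{proof}
Let $T$ be a largest set occurring in $M$.
For some product vector $v$ on $T$, $\tilde vMv$ is a non-zero multiple of the identity on $T^c$.
Hence $2^{n-|T|}\le\operatorname{rank}M=2^{n-|A|}$.
\end{proof}

\begin{theorem}\label{th:gap}
For rotation-first blocks, $\Omega=\{-K,\dots,K\}$.
If $\pi_0(O)$ has degree $w_0$, then $K\ge w_0L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:rank}, a walk can always be continued with $\nu_t=|A_t|$ and $|A_{t+1}|\ge|A_t|$.
This gives the bound.
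Taking adjoints shows that each $\nu_t$ can change sign independently.
A walk with sum $K$ therefore has all $\nu_t\ge0$.
Continuing it as above from its largest support does not lower the sum, so we may assume $\nu_t\le|A_L|$ for all $t$.
Varying $\nu_L$ gives $2|A_L|+1$ consecutive frequencies ending at $K$.
Now flip $\nu_1,\dots,\nu_{L-1}$ one at a time.
Each flip moves this window by at most $2|A_L|$, and the last window starts at $-K$.
\end{proof}

Computing $K$ is still NP-hard, even for $L=2$.
Given a graph on $k$ vertices, take one qubit per vertex and edge, and let $V$ apply a CNOT from each vertex to its edges.
For $O=Z_1\cdots Z_k$ we get $A_1=[k]$.
A string on $[k]$ spreads exactly to the edges of the cut defined by its $X$-part, and $\sigma_+^{\otimes[k]}$ contains all $X$-parts.
So $K$ equals $2k$ plus the maximum cut.

\subsubsection{Growth of the bandwidth}
Nevertheless, $K$ is determined up to an error that does not depend on $L$.
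Let all blocks use one fixed $V$, with conjugation $\pi$.
The \emph{light cone} $\Lambda(A)$ is the smallest set with $\pi(\cM_A)\subseteq\cM_{\Lambda(A)}$.
We call $V$ \emph{connected} if the iterated light cone of every qubit eventually equals $[n]$.
The map $\tau(M)=Y^{\otimes n}M^{\mathsf T}Y^{\otimes n}$ reverses products and multiplies a string of weight $w$ by $(-1)^w$.
We say that $V$ \emph{conserves parity} if $\pi\tau=\tau\pi$.
It suffices to check this on single-qubit operators, so for Clifford $V$ both properties can be tested in polynomial time.

\begin{theorem}\label{th:growth}
Let $n\ge2$, let $V$ be any connected unitary, and let $O$ be a Pauli string of weight $w\ge1$.
Put $\kappa=n-1$ if $V$ conserves parity and $n-w$ is odd, and $\kappa=n$ otherwise.
Then
\begin{equation}
\kappa\,(L-2n^2)\le K\le\kappa L.
\end{equation}
\end{theorem}

The proof needs to know when a support cannot grow.
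Below, \emph{generic} means outside the zero set of a non-zero polynomial.

\begin{lemma}\label{le:rigid}
Let $\pi(M)=QMQ^\dagger$ for any unitary $Q$, and let $1\le s=|A|<n$.
If all operators in $\pi(\cF_A)$ have degree at most $s$, then one of the following holds.
\begin{itemize}
\item[(a)] There are a non-empty $A'\subseteq A$ and a set $B\neq[n]$ with $|B|\le|A'|+1$ and $\pi(\cM_{A'})\subseteq\cM_B$.
\item[(b)] $s=n-1$, and $\pi\tau=\tau\pi$ on $\cM_A$.
\end{itemize}
\end{lemma}

\begin{proof}
For product vectors $u$ on $A$, the operators $M_u=\pi(u\tilde u)$ span $\pi(\cF_A)$ and have rank at most $2^{n-s}$.
By Lemma~\ref{le:rank}, some $T$ with $|T|=s$ occurs in them.
For product vectors $v$ on $T$, the contractions $N(v)=\tilde vQu$ and $\tilde N(v)=\tilde uQ^\dagger v$ are square matrices of size $2^{n-s}$, linear in each $v_j$.
By the degree bound,
\begin{equation}\label{eq:fact}
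N(v)\tilde N(v)=\tilde vM_uv=c(u,v)\,I,\qquad c\not\equiv0.
\end{equation}

\emph{Step 1: partners.}
Fix $j\in T$ and contract $M_u$ only over $T\setminus\{j\}$.
The degree bound leaves
\[
D=\alpha I+a_j+\sum\nolimits_{k\notin T}a_k,
\]
where $a_j\not\equiv0$ and the $a_k$ are traceless single-qubit operators depending polynomially on $u,v$.
Put $E=\alpha I+\sum_{k\notin T}a_k$.
For generic $u,v$, choose a basis of qubit $j$ in which
\[
D=\begin{pmatrix}E+\beta&\gamma\\ \gamma'&E-\beta\end{pmatrix}
\]
with scalars $\beta,\gamma,\gamma'$ and $\gamma\ne0$.
The rank of $D$ is at most $2^{n-s}$, half its size, so the Schur complement vanishes: $E^2=(\beta^2+\gamma\gamma')I$.
The weight-two terms of $E^2$ are $2a_ka_l$.
Hence at most one $a_k$ is not identically zero, and we call this $k$ the \emph{partner} of $j$.

\emph{Step 2: factorisation.}
Fix a generic $u$ and a point $v^0$ at which $c$ and all partner terms are non-zero.
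If $v'$ differs from $v$ only on $j$ and $c(u,v)\ne0$, then \eqref{eq:fact} gives
\begin{equation}\label{eq:move}
N(v')N(v)^{-1}=\big(\tilde v_j'a_jv_j+(\tilde v_j'v_j)E\big)/c.
\end{equation}
This acts only on the partner of $j$, and is scalar if there is none.
If $j$ has a partner, it is not scalar for $v=v^0$ and generic $v'_j$.

Let $P(u)=\pi(|u\rangle\langle u|)$, with $u$ normalised, be the projector onto the range of $Qu$.
If there are no partners, every $N(v)$ is a multiple of $N(v^0)$, so $P(u)\in\cM_T$.
The projectors $|u\rangle\langle u|$ with generic $u$ span $\cM_A$, and (a) holds with $A'=A$ and $B=T$.

Otherwise let $B$ consist of one partner $k$ and all $j$ whose partner is $k$.
Split $v=(y,z)$, with $y$ on $T\cap B$.
Moving from $v^0$ one qubit at a time, first in $y$ and then in $z$, we obtain from \eqref{eq:move}
\[
N(y,z)=\big(h(y)\otimes g(y,z)\big)N(v^0).
\]
Here $h(y)=N(y,z^0)N(v^0)^{-1}$ acts on $k$, and $g$ is rational and acts on $T^c\setminus\{k\}$.
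The entries of $h$ are multilinear and coprime.
Indeed, a common factor would contain all dependence on some $y_j$, making \eqref{eq:move} scalar at $v^0$.
By Gauss's lemma, $g$ is a polynomial.
It is homogeneous of degree zero in each $y_j$, so it does not depend on $y$.
As the $\tilde v$ span all row vectors on $T$, the range of $Qu$ is a tensor product across $B$ and $B^c$:
\begin{equation}\label{eq:prod}
P(u)=P_B(u)\otimes P'(u),
\end{equation}
with projectors $P_B$ and $P'$, the first of rank two.
By continuity this holds for all $u$.

\emph{Step 3: the case $B\ne[n]$.}
$P$ is affine in the Bloch vector $r$ of each $u_i$.
So are $P_B$ and $P'$, being fixed multiples of its partial traces.
Let $\ell,\ell'$ be their linear parts.
The even part of \eqref{eq:prod} shows that $\ell(r)\otimes\ell'(r)$ is constant on the sphere.
A product of two non-zero real linear forms vanishes somewhere on the sphere, but not everywhere.
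Hence $\ell=0$ or $\ell'=0$.
By analyticity, one of them vanishes for all values of the other Bloch vectors.

Thus $A$ splits into $A'$ and $A''$ such that $P_B$ depends only on the part $u'$ of $u$ on $A'$, and $P'$ only on the rest.
Summing \eqref{eq:prod} over a product basis of $A''$ gives $\pi(|u'\rangle\langle u'|)=P_B(u')\otimes C$ with $C$ constant.
Summing over a basis of $A'$ as well gives the identity, so $C$ is scalar.
Both sides are projectors, so $C=I$ and $\pi(\cM_{A'})\subseteq\cM_B$.
Comparing ranks gives $|A'|=|B|-1\ge1$, which is (a).

\emph{Step 4: the case $B=[n]$.}
Now $s=n-1$, and $N$ is a $2\times2$ matrix with coprime entries.
By \eqref{eq:fact} and Gauss's lemma, $\tilde N=\mu\adj N$ with $\mu$ independent of $v$.
So $\tilde vM_uv'=\mu N(v)\adj N(v')$.
On one qubit, $\tau$ is the adjugate and $\tilde v\,\tau(a)v'=-\tilde v'av$.
Therefore
\[
\tilde v\,\tau(M_u)v'=(-1)^s\adj(\tilde v'M_uv)=(-1)^s\,\tilde vM_uv'.
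\]
Thus $\tau\pi=\pi\tau$ on $\cF_A$.
Both maps reverse products, so they agree on $\cM_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
If $V$ conserves parity, all $|A_t|$ have the parity of $w$.
This gives the upper bound.

For the lower bound, we first show that the light cone of a non-empty proper subset grows within $n-1$ steps.
By dimension, $|\Lambda(A)|\ge|A|$, with equality exactly if $\pi(\cM_A)=\cM_{\Lambda(A)}$.
The families $\cB_k=\{A:|\Lambda^k(A)|=|A|\}$ are therefore closed under unions and, by taking commutants, under complements.
They decrease with $k$ and satisfy $\cB_{k+1}=\{A\in\cB_1:\Lambda(A)\in\cB_k\}$.
Each strict decrease lowers the number of atoms, so the chain is constant from $k=n-1$ on.
As $V$ is connected, $\cB_{n-1}=\{\emptyset,[n]\}$.
Hence, for $m\ge2n-2$ and $A'\neq\emptyset$,
\begin{equation}\label{eq:cone}
|\Lambda^m(A')|\ge\min(n,|A'|+2).
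\end{equation}

Suppose that a walk has reached $A$ with $|A|<\kappa$, and that no continuation by $m\in\{2n-2,2n-1\}$ steps ends in a larger support.
For conjugations $g_i$ by products of single-qubit unitaries, Lemma~\ref{le:rigid} then applies to $\pi_g=\pi g_{m-1}\pi\cdots g_1\pi$.
It has finitely many possible conclusions, each a real-analytic condition on the connected group of all $g$.
So for each $m$, one conclusion holds for all $g$.

The local conjugates of $\pi(\cM_{A'})$ span the sum of all $\cF_T$ with $T$ occurring in it, and hence generate $\cM_{\Lambda(A')}$.
By induction, conclusion (a) gives $\Lambda^m(A')\subseteq B$, contradicting \eqref{eq:cone}.
So $|A|=n-1$ and (b) holds for both values of $m$.
Comparing the two shows that $\pi\tau=\tau\pi$ on all local conjugates of $\pi_g(\cM_A)$ for $m=2n-2$.
These generate $\cM_{[n]}$ by \eqref{eq:cone}, so $V$ conserves parity.
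But then $|A|\equiv\kappa\pmod 2$, contradicting $n-1=|A|<\kappa$.

The support can thus be enlarged within $2n-1$ steps until it has size $\kappa$, which takes fewer than $2n^2$ steps.
We choose $\nu_t\ge0$ on the way.
From then on, Lemma~\ref{le:rank} allows $\nu_t=\kappa$.
\end{proof}

\subsection{Ans\"atze}

Table~\ref{tab} lists the Ans\"atze of Ref.~\cite{strobl} and fixes the gate order that we use for general $n$.
The numbered circuits are those of Sim \emph{et al.}~\cite{sim}.

\begin{table*}[t]
\centering
\caption{Blocks in time order and their contribution $s_t$ to the bandwidth. Single-qubit gates act on all qubits, arrows point from control to target, and labels are taken modulo $n$.}
\label{tab}
\begin{tabular}{lll}
\toprule
\textbf{Ansatz}&\textbf{Block}&$s_t$\\
\midrule
Circuit 1&$R_X$; $R_Z$&$1$\\
Circuits 2, 4&$R_X$; $R_Z$; CNOT (2) or $CR_X$ (4) on $n\to n-1,\dots,2\to1$&$n$\\
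Circuits 3, 16&$R_X$; $R_Z$; $CR_Z$ on the edges of the path $1,\dots,n$&$\min(t,n)$\\
Circuit 6&$R_X$; $R_Z$; $CR_X$ on all ordered pairs; $R_X$; $R_Z$&$n$\\
Circuit 17&$R_X$; $R_Z$; $CR_X$ on $2\to1,4\to3,\dots$, then on $3\to2,\dots,n-1\to n-2$&$\min(2t,n)$\\
Circuit 18&$R_X$; $R_Z$; $CR_Z$ on the edges of the ring&$\min(2t-1,n)$\\
Circuit 19&$R_X$; $R_Z$; $CR_X$ on $n\to1,n-1\to n,\dots,1\to2$&$2$ if $t=1$, else $n$\\
Circuit 9&$H$; CZ on the edges of the path; $R_X$&$\min(t,n)$\\
Circuit 10&$R_Y$; CZ on the edges of the ring; $R_Y$&$\min(2t+1,n-1)$\\
Circuit 15&$R_Y$; $C_1$: CNOT on $n\to1,n-1\to n,\dots,1\to2$; $R_Y$;&$n$\\
&$C_2$: CNOT on $n\to n-1,1\to n,2\to1,\dots,n-1\to n-2$&\\
No Entangling&Rot&$1$\\
Hardware Efficient&Rot; CNOT on $1\to2,3\to4,\dots$, then on $2\to3,\dots,n\to1$&$3$ if $t=1$, else $\min(4t-2,n)$\\
Strongly Entangling&Rot; CNOT on $j\to j+1$; Rot; CNOT on $j\to j+n/2$ (each for $j=1,\dots,n$)&$n/2+2$ if $t=1$, else $n$\\
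\bottomrule
\end{tabular}
\end{table*}

\begin{theorem}\label{th:table}
Let $n\ge4$ be even and $O=Z_1$.
Each Ansatz in Table~\ref{tab} has $\Omega=\{-K,\dots,K\}$ with $K=\sum_{t=1}^Ls_t$, apart from these exceptions.
\begin{itemize}
\item For $L=1$, Circuits 1, 3, 16 and 18 have $\Omega=\{\pm1\}$, and Circuit 2 has the even integers in $[-n,n]$.
\item Circuit 9 has $f_\theta\equiv0$ for $L\le n-2$. For $L=n-1$, its $K$ is lower than the sum by $2$ if $n=4$, and by $1$ if $n=8,12,\dots$
\end{itemize}
\end{theorem}

\begin{proof}
We pass the gates in reverse time order and ignore signs of strings.
A CNOT copies $X$ from control to target and $Z$ from target to control.
A qubit is \emph{active} if it carries $Y$ or $Z$ at an encoding gate, where it contributes $\cos x$ or $\sin x$.
The number of active qubits along a Pauli path bounds its frequencies.

As in Lemma~\ref{le:walk}, we may replace a trainable gate by an element of its span.
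For $R_P$, this span is generated by the projector onto $\{I,P\}$, the projector onto the other two Paulis, and the signed exchange of those two.
Clifford gates map distinct strings to distinct strings.
So if the entangler is Clifford and a string in $\{Y,Z\}^{A_t}$ is mapped to support $A_{t+1}$, this step is possible with $\nu_t=\pm|A_t|$.

\emph{a) Ans\"atze with Rot.}
Theorem~\ref{th:gap} applies, and full support persists once it is reached.
No Entangling is immediate.

Hardware Efficient maps $Z_1$ to $Z_{-1}Z_0Z_1$.
The light cone of this set is $[-3,2]$, which is filled by $Z_{-1}Y_0Z_1\mapsto Z_{-3}Z_{-2}Z_{-1}X_0Y_1X_2$, also for $n=4$.
Next take $[a,b]$ with $a$ odd, $b$ even and size at most $n-2$.
Its light cone is $[a-2,b+2]$.
A string in $\{Y,Z\}^{[a,b]}$ acquires $Z$-parts on $a-2$, $a-1$ and $b$.
Choosing $Y_b$ puts $X$-parts on $b+1$ and $b+2$.
The $X$-part on $[a,b-1]$ transforms unitriangularly, so its image can be made all ones.
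The light cone is thus filled again.

For Strongly Entangling, put $h=n/2$.
The last CNOT layer maps $Z_1$ to $Z_{h+1}$.
The ring maps $Z_{h+1}$ to $Z_1\cdots Z_{h+1}$ and $X_{h+1}$ to $X_{h+1}X_{h+2}$, so the largest $A_1$ is $[h+2]$.
In the next block, the last layer maps $Z_1\cdots Z_{h+2}$ to a string whose support contains $1$.
Rotate qubit $1$ to $Z$ if $n$ is in this support and to $Y$ otherwise, and rotate the other qubits of the support to $X$.
The ring then gives $Z$-parts on $[2,n]$ and an $X$-part on qubit $1$.

\emph{b) Circuits 1--4, 6 and 16--19.}
Multiplying the two spans shows that the $R_X,R_Z$ layer provides the projector onto $I$ and all matrix units on $\{X,Y,Z\}$ except $Z\mapsto X$.
So the proof of Theorem~\ref{th:gap} applies to any Clifford walk with $\nu_t=|A_t|=s_t$ whose string arriving at step $L$ contains $X$ or $Y$.
We set each controlled rotation to the angle $0$ (off) or $\pi$ (on), where it is Clifford.
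The walks are as follows, with unmentioned gates off and the string $Y^{\otimes A_t}$ unless stated otherwise.
\begin{itemize}
\item Circuit 1 stays on qubit $1$.
\item In Circuits 2 and 4, with all gates on, $Z_1\mapsto Z^{\otimes n}$. Circuit 2 retains full support if we choose the $X$-part whose image is all ones.
\item In Circuit 6, rotate $Z_1$ to $Y_1$ and switch on all $j\to1$.
\item In Circuits 3, 16 and 18, $A_1=\{1\}$. Switch on one gate to each new neighbour.
\item In Circuit 17, switch on $2\to1$ for $A_1=[2]$. Then extend $[b]$ with $b+1\to b$ and $b+2\to b+1$.
\item In Circuit 19, switch on $n\to1$ for $A_1=\{1,n\}$. Then switch on $1\to2,\dots,n-2\to n-1$ for $A_2=[n]$.
\end{itemize}
These sizes are maximal.
Under $CR_Z$ gates a newly reached qubit carries $Z$, which spreads no further in that block.
Circuit 17 fills its light cone.
In Circuit 19, $Z_1$ commutes with all gates but $n\to1$, which is passed last.

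For $L\ge2$, the string arriving at step $L$ contains $X$ or $Y$, because these entanglers permute the strings of $Z$s.
For $L=1$, Circuit 6 already has $Y_1$.
In Circuits 4, 17 and 19, the angle $\pi/2$ in the last gate used produces a term with $Y$ on its target.
In the other circuits only a string of $Z$s arrives, so all its qubits are active.
This gives the listed exceptions.

\emph{c) Circuit 10.}
The CZ ring maps single-qubit Paulis to odd weight, so it conserves parity.
Together with the light cone, this gives the upper bound.
Each encoding gate lies between two $R_Y$ gates.
Using their spans, an arriving $X$ or $Z$ can leave as $X$ or $Z$, with factor $1$ or $\cos x$ at will.
An arriving $Y$ can leave as $X$ or $Z$ with factor $\sin x$.
A path with $m$ active qubits thus gives a product of $m$ sines and cosines, whose top frequency is $m$.

Fix $0\le r\le\min(L,n/2-1)$.
Enter the first $r$ CZ rings with $X$ on the whole support, and all later ones with $Z$.
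The support at step $t$ has size $2\min(t,r)+1$, and two $Y$s arrive at each of the steps $2,\dots,r$.
So $m$ takes every value from $\max(0,2r-2)$ to $\sum_t(2\min(t,r)+1)$.
These ranges overlap and cover $[0,K]$.

\emph{d) Circuit 15.}
The strings leaving an encoding layer share their $Z$-part, also after $C_2$.
The projectors of the next $R_Y$ layer can therefore select any one of them.
The last block realises $Z_1\mapsto Z_1Z_2\mapsto Z_1X_2\mapsto Y_1X_2\cdots X_{n-1}Y_n$.
If all qubits are active, the $Z$-part after $C_2$ is $Z_n$, and we can select $X_2\cdots X_{n-1}Z_n$.
Rotating this to $X_2Z_3\cdots Z_n$, the image under $C_1$ has full weight, with $Y$ exactly on qubits $2$ and $n$.
This step can be repeated.

To stop at step $t$, make $m$ qubits active: either all of them, or all but qubit $n-1$.
The $Z$-part after $C_2$ is then $Z_n$ or $Z_{n-1}$, respectively.
CNOTs preserve the parity of the number of $Y$s, so any even number of $Y$s before $C_2$ leaves none after it.
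We rotate such a string to $X$s, which stay inactive, and to $Z$s at the very end.
Step $t$ thus offers $\cos^{m-b}x\sin^bx$ for every even $b\le m$.
For $m\in\{n-1,n\}$, these functions span all $\cos\nu x$ with $0\le\nu\le n$.
So every $n(t-1)+\nu$ is a top frequency.

\emph{e) Circuit 9.}
Each encoding gate merges with a trainable $R_X$.
Let $z^t\in\mathbb F_2^n$ be the $Z$-part at the $R_X$ layer $t=0,\dots,L$.
The $X$-part leaving that layer is $z^{t+1}$.
With $\Gamma$ the adjacency matrix of the path, the contributing Pauli paths are the solutions of $z^0=e_1$, $z^1\in\{0,e_1\}$, $z^L=\Gamma z^{L+1}$ and
\begin{equation}\label{eq:nine}
z^t_j=0\ \Rightarrow\ z^{t+1}_j=z^{t-1}_j+z^t_{j-1}+z^t_{j+1}\quad(1\le t\le L),
\end{equation}
where entries outside $[n]$ are zero.
As $n$ is even, $\Gamma$ is invertible.
Different paths therefore involve different sets of angles and cannot cancel.
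A path with $m$ ones in $z^1,\dots,z^L$ contributes $-m,-m+2,\dots,m$.

By \eqref{eq:nine}, the rightmost one of $z^t$ is at $t$ if $z^1=e_1$, and at $t-1$ otherwise, until it reaches $n$.
If it has not reached $n$ in $z^{L+1}$, then $z^L\ne\Gamma z^{L+1}$.
So there is no path for $L\le n-2$.
For $L\ge n$, filling $[\min(t,n)]$ in every row gives a maximal solution.
Setting $z^3_2=0$ gives a solution of the other parity.

For $L=n-1$, we need $z^1=e_1$ and $z^n_n=1$, where $z^n_n=\sum_{j\text{ odd}}z^{n-1}_j$.
The two solutions above meet this condition exactly if $n/2$ is odd.
For $n=8,12,\dots$, additionally setting $z^{n-1}_{n-3}=0$ repairs both, since $z^n_{n-3}=1$ as \eqref{eq:nine} requires.
For $n=4$, the equations force $z^2=0100$ and $z^3\in\{0010,0110\}$, giving $m=3$ and $m=4$.
\end{proof}

\subsection{Noise}

Theorem~\ref{th:table} also holds for almost all probabilities of bit-flip, phase-flip and depolarising noise, including preparation and measurement errors.
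These channels only rescale Pauli strings, so the upper bounds and exclusions above are unaffected.
Each remaining coefficient is a polynomial in the noise probabilities that does not vanish at zero noise.

\section{Examples and Validation}\label{sec:ex}

The following examples are derived by hand; we report no simulations.

\subsection{The Four-Qubit Setting}

For $n=4$ and $L=1$, the encoding admits nine frequencies.
By Theorem~\ref{th:table}, the true number is
\begin{itemize}
\item nine for Circuits 4, 6, 15 and Strongly Entangling,
\item seven for Circuit 10 and Hardware Efficient,
\item five for Circuits 2, 17 and 19,
\item three for No Entangling,
\item two for Circuits 1, 3, 16 and 18, and
\item zero for Circuit 9.
\end{itemize}
Only four of the fifteen Ans\"atze fill the grid, in line with the qualitative observation in Ref.~\cite{strobl}.
As a direct check, Circuit 1 brings $Z_1$ to $\cos(\theta+x)Z_1+\sin(\theta+x)Y_1$ at the encoding layer, which has no constant term.

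\subsection{Both Growth Rates Occur}

The CZ ring is connected and conserves parity.
With general rotations, even $n$ and $O=Z_1$, it has $\kappa=n-1$, although its light cone covers all qubits.
Circuit 10 shows the same loss of one frequency per layer.
A CZ path is connected and maps $X_1$ to $X_1Z_2$, so it has $\kappa=n$.
Its light cone shows that the initial phase can last a number of layers linear in $n$.

\section{Conclusion and Outlook}\label{sec:out}

The true spectrum of a QFM can be found exactly at the cost of the FFT, and under SETH the base of the exponential cannot be lowered in general.
For rotation-first blocks the spectrum is an interval, and parity is the only mechanism by which a fixed connected entangler loses a number of frequencies that grows with depth.
For the predefined Ans\"atze, a formula replaces the Fourier tree and also gives the number $2K+1$ of inputs that suffices for an FFT without aliasing.

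Our results concern the spectrum and leave the expressibility and entanglement tools of the framework unchanged.
Natural next steps are
(1) an implementation of Theorem~\ref{th:alg},
(2) closed forms for odd $n$ and other observables, and
(3) deciding whether $2n^2$ in Theorem~\ref{th:growth} can be replaced by $O(n)$.

\end{document}
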